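# A short proof of the existence of the canonical calibrated lamination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backus proved that, on a closed oriented Riemannian manifold of dimension $2\le d\le 7$, every class $\rho\in H^{d-1}(M;\mathbb R)$ of unit costable norm determines a largest Lipschitz lamination calibrated by all calibrations in $\rho$. We give a short proof. We define the support first, as the set of points near which no calibration in $\rho$ has norm less than one, and use the Hahn–Banach theorem to find a leaf through each of its points. Beyond basic $BV$ calculus, the only other inputs are the classical regularity of perimeter-minimizing sets and Harnack's inequality.

## 1. Introduction

Let $M$ be a closed oriented smooth Riemannian manifold of dimension $2\le d\le 7$. The *stable norm* of a class in $H_{d-1}(M;\mathbb R)$ is the infimum of the masses of the real cycles representing it. The *costable norm* $\|\cdot\|_\infty$ is the dual norm on $H^{d-1}(M;\mathbb R)$.

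A *calibration* is a closed $L^\infty$ form $F$ of degree $d-1$ with $\|F\|_{L^\infty}=1$. It need not be continuous. Hypersurfaces are $C^1$ and injectively immersed. We say that $F$ *calibrates* a hypersurface if the pullback of $F$, in the sense of normal traces (§3), is its area form.

Put $I=[-1,1]$ and $J=(-1,1)^{d-1}$. A *lamination* consists of a nonempty closed set $\Sigma\subset M$, its *support*, and a *flow box* at each point of $\Sigma$. A flow box is a bi-Lipschitz map $\Psi$ of $I\times J$ onto a neighbourhood of the point, such that $\Psi^{-1}(\Sigma)=K\times J$ with $K$ compact and $\Psi(k,\cdot)$ is a $C^1$ embedding for each $k\in K$. The images of these embeddings are the *plaques*. Any two plaques must meet in a relatively open subset of each, so that transition maps preserve the local leaves.

The plaques glue to connected hypersurfaces, the *leaves*, which are complete because $M$ is compact. Laminations are identified when they have the same leaves, and are ordered by inclusion of their sets of leaves.

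**Theorem.** *Let $\rho\in H^{d-1}(M;\mathbb R)$ satisfy $\|\rho\|_\infty=1$. There is a unique largest lamination $\lambda_\rho$ such that every calibration representing $\rho$ calibrates every leaf of $\lambda_\rho$. Its leaves are smooth and minimal, and they are exactly the complete connected hypersurfaces calibrated by every calibration in $\rho$. Moreover:*

1. *The support of $\lambda_\rho$ is*
$$S=\{x\in M:\ \|F\|_{L^\infty(U)}=1\text{ for every calibration $F$ in $\rho$ and every open }U\ni x\}.$$
2. *There is a single calibration in $\rho$ such that every connected hypersurface it calibrates, complete or not, is an open subset of a leaf.*

### Previous work

Without statements 1 and 2, this is the main theorem of Backus [4, Theorem 1.2], whose proof is the only one I know. Earlier, Auer and Bangert [2] described mass-minimizing cycles as measured laminations, and Bangert and Cui [5] found laminations calibrated by continuous calibrations. Both used a weaker notion of lamination. Chambolle, Goldman and Novaga [6] studied sets calibrated by bounded vector fields on the torus, including their compactness and ordering.

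### What is new

The contribution is a simpler proof. Statements 1 and 2, which are not in [4], come with it at no extra cost.

Backus starts from complete immersed leaves, builds a lamination for each calibration, and intersects these laminations. We start from the set $S$. It is almost immediate that $S$ is closed, is nonempty, and contains every hypersurface calibrated by all calibrations in $\rho$. One duality argument (Proposition 5) then shows that, in any coordinate ball, $S$ is a union of boundaries of calibrated *sets*. So we never have to estimate, or take limits of, immersed hypersurfaces.

| Step | In [4] | Here |
|---|---|---|
| Existence of leaves | Functions of least gradient, their measured laminations [3, Theorem B], Ruelle–Sullivan currents | Hahn–Banach and a level set of a smooth function |
| Compactness | Transversality, area bounds, Schoen–Simon and Schauder estimates, an $L^\infty$ Poincaré lemma | Compactness of minimizing sets |
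| Disjointness | Hardt–Simon theory of nodal sets, maximum principle | Union and intersection, maximum principle |
| Flow boxes | Quoted from [3, Theorem A] | Constructed in §5 |

No result of [3] or [4] is used. The two classical tools in §2 also underlie the earlier proof, through [3].

Several ideas are borrowed. The set $S$ imitates the stretch locus of Guéritaud and Kassel [11]. Averaging a dense sequence is familiar from weak KAM theory [8]. Producing calibrations by Hahn–Banach goes back to Federer [9]. Lemmas 3 and 4 are in the spirit of [6]. Building flow boxes by Harnack's inequality and interpolation follows Solomon [15] and Colding and Minicozzi [7, Appendix B], as does [3].

## 2. Classical tools

Let $U\subset M$ be open. Sets $E\subset U$ are taken up to null sets and have locally finite perimeter in $U$. Write $\mu_E=|D1_E|$ for the perimeter measure and $\partial E$ for its support in $U$. We use the basic facts of $BV$ calculus [12, 13]: smooth approximation, compactness, lower semicontinuity, the coarea formula, the relative isoperimetric inequality, and
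$$\mu_{E\cap E'}+\mu_{E\cup E'}\le\mu_E+\mu_{E'}.$$
A set $E$ is *minimizing* in $U$ if $\mu_E(V)\le\mu_{E'}(V)$ whenever $V$ is open and $E\triangle E'\Subset V\Subset U$.

**(R) Regularity.** *A minimizing set $E$ is an open set with smooth minimal boundary $\partial E$ in $U$, and $\mu_E$ is the area measure of $\partial E$. If minimizing sets $E_j$ converge to $E$ in $L^1_{\rm loc}(U)$, and points $x_j\in\partial E_j$ converge to $x\in U$, then $x\in\partial E$ and $T_{x_j}\partial E_j\to T_x\partial E$.*

The first assertion is the theorem of De Giorgi, Federer and Simons [14, §37]. The second is the usual consequence of convergence of the area measures, monotonicity and Allard's theorem [14, §§17, 24, 34]. See also [12, Chapters 21, 26, 28] for the Euclidean statements in the language of sets. This is the only place where $d\le7$ is used.

**(H) Harnack's inequality.** *Let $Q=D\times(-R,R)$ be an open box with compact closure in a chart with coordinates $(y,z)\in\mathbb R^{d-1}\times\mathbb R$, and let $D'\Subset D$. There is $C\ge1$ such that, whenever $f\le h$ are smooth functions $D\to(-R,R)$ with minimal graphs and $|\nabla f|,|\nabla h|\le1$,*
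$$\sup_{D'}(h-f)\le C\inf_{D'}(h-f).$$

Indeed, the area of a graph is $\int L(y,f,\nabla f)\,dy$, where $L(y,z,p)$ is smooth and $L_{pp}>0$. Subtracting the two Euler–Lagrange equations shows that $v=h-f$ solves
$$\operatorname{div}(a\nabla v+bv)=b\cdot\nabla v+cv,$$
where $a,b,c$ are the averages of $L_{pp},L_{pz},L_{zz}$ along the segment from $(f,\nabla f)$ to $(h,\nabla h)$. These coefficients are bounded and $a$ is elliptic, uniformly in $f$ and $h$. So the linear Harnack inequality [10, Corollary 8.21] applies. (If $d=2$, add a dummy variable.)

## 3. Calibrated sets

Throughout, $\omega$ denotes a smooth closed $1$-form on $M$, and $\rho(\omega)=\langle[\omega]\smile\rho,[M]\rangle$. Such a form is a real $(d-1)$-cycle of mass $\int_M|\omega|$, and every cycle can be smoothed within its class with arbitrarily small increase of mass. Thus the hypothesis $\|\rho\|_\infty=1$ reads
$$\sup\Big\{\rho(\omega):\int_M|\omega|\le1\Big\}=1.\tag{1}$$
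Identify a vector field $Y$ with the form $\iota_Y\mathrm{vol}$. By Poincaré duality, the calibrations in $\rho$ become the elements of the convex set
$$\mathcal C=\Big\{Y\in L^\infty(M;TM):\ |Y|\le1\text{ a.e.},\ \int_M\omega(Y)=\rho(\omega)\text{ for all }\omega\Big\}.$$
Here testing with exact forms gives $\operatorname{div}Y=0$, and (1) forces $\|Y\|_{L^\infty}=1$.

**Lemma 1.** *Let $w:M\to[\frac12,1]$ be measurable. If $\rho(\omega)\le\int_Mw|\omega|$ for all $\omega$, then some $Y\in\mathcal C$ satisfies $|Y|\le w$ a.e.*

*Proof.* By Hahn–Banach, $\rho$ extends to a linear functional on $L^1(M;T^*M)$ dominated by $\eta\mapsto\int_M w|\eta|$. Such a functional is represented by a vector field with $|Y|\le w$ a.e. ∎

Taking $w=1$ shows that $\mathcal C\neq\emptyset$.

The set $S$ is closed by its definition. It is also nonempty. Otherwise, finitely many open sets $U_i$ would cover $M$, each with some $Y_i\in\mathcal C$ satisfying $\|Y_i\|_{L^\infty(U_i)}<1$. The average of the $Y_i$ would be an element of $\mathcal C$ of norm less than $1$.

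Let $Y\in\mathcal C$ and $\varphi\in C_c^\infty(U)$. For smooth $u$ we have $-\int u\,Y\cdot\nabla\varphi=\int\varphi\,Y\cdot\nabla u$. Approximate $1_E$ in $L^1_{\rm loc}$ by smooth functions $u_j$ with $|\nabla u_j|\,\mathrm{vol}\rightharpoonup\mu_E$. It follows that $\operatorname{div}(1_EY)$ is a measure on $U$, and
$$|\operatorname{div}(1_EY)|\le\|Y\|_{L^\infty(U)}\,\mu_E\le\mu_E.\tag{2}$$
We say that $Y$ *calibrates $E$ in $U$* if $\operatorname{div}(1_EY)=\mu_E$ there.

When $E$ has $C^1$ boundary, the density of $\operatorname{div}(1_EY)$ with respect to $\mu_E$ is the inward normal trace of $Y$. This is how the pullback of $\iota_Y\mathrm{vol}$ is defined [1]. So $Y$ calibrates a hypersurface exactly when each sufficiently small piece of it bounds a set calibrated by $Y$ in some open set.

Choose a sequence $(Y_i)_{i\ge1}$ that is dense in $\mathcal C$ for the $L^1$ norm, and fix
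$$X=\sum_{i\ge1}2^{-i}Y_i\in\mathcal C.$$
From now on, *calibrated* means calibrated by $X$. The *defect* of $E$ is the nonnegative measure
$$\delta_E=\mu_E-\operatorname{div}(1_EX),\qquad\text{so that}\qquad\int\varphi\,d\delta_E=\int\varphi\,d\mu_E+\int_EX\cdot\nabla\varphi.\tag{3}$$

**Lemma 2.** *If $E$ is calibrated in $U$, then every $Y\in\mathcal C$ calibrates $E$ in $U$, and $\partial E\subset S$.*

*Proof.* For $0\le\varphi\in C_c^\infty(U)$, each number $-\int_EY_i\cdot\nabla\varphi$ is at most $\int\varphi\,d\mu_E$, by (2). Their weighted average equals $\int\varphi\,d\mu_E$, so each of them does. By density, the same holds for every $Y\in\mathcal C$.

If $\|Y\|_{L^\infty(V)}<1$ for some $Y\in\mathcal C$ and open $V\subset U$, then (2), applied in $V$, now forces $\mu_E(V)=0$. Hence $\partial E\subset S$. ∎

**Lemma 3.** *Calibrated sets are minimizing. If $\delta_{E_j}(U)\to0$, then a subsequence of $(E_j)$ converges in $L^1_{\rm loc}(U)$ to a calibrated set.*

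*Proof.* Let $E$ be calibrated and $E\triangle E'\Subset V\Subset U$. The field $(1_E-1_{E'})X$ has compact support in $V$, so
$$\mu_E(V)=\operatorname{div}(1_EX)(V)=\operatorname{div}(1_{E'}X)(V)\le\mu_{E'}(V).$$

For the second claim, (3) bounds the measures $\mu_{E_j}$ on compact sets, so a subsequence of $(E_j)$ converges to some set $E$. For $\varphi\ge0$, (3) and lower semicontinuity give $\int\varphi\,d\delta_E\le\liminf\int\varphi\,d\delta_{E_j}=0$. ∎

In particular, (R) applies to calibrated sets.

**Lemma 4.** *If $E$ and $E'$ are calibrated in $U$ and $x\in\partial E\cap\partial E'$, then $E=E'$ near $x$.*

*Proof.* Put $A=E\cap E'$ and $A'=E\cup E'$. Since $1_A+1_{A'}=1_E+1_{E'}$,
$$\mu_A+\mu_{A'}\le\mu_E+\mu_{E'}=\operatorname{div}(1_AX)+\operatorname{div}(1_{A'}X)\le\mu_A+\mu_{A'}.$$
So $A$ and $A'$ are calibrated, and $\mu_A+\mu_{A'}=\mu_E+\mu_{E'}$. By (R), each of these four measures has $(d-1)$-dimensional density $1$ on its support and $0$ elsewhere. Hence $x\in\partial A\cap\partial A'$.

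The smooth domains $A\subset A'$ therefore have the same inward normal at $x$. In suitable coordinates near $x$, they are the regions above two minimal graphs that are ordered and touch at $x$. By (H), the graphs coincide near $x$. So $A=A'$, and hence $E=E'$, near $x$. ∎

## 4. A calibrated boundary through every point of $S$

**Proposition 5.** *Let $\Omega\subset M$ be an open coordinate ball. Then $S\cap\Omega$ is the union of the boundaries $\partial E$ of the sets $E$ calibrated in $\Omega$. The plane $P(x)=T_x\partial E$ does not depend on the choice of $E$ with $x\in\partial E$, and it is continuous in $x\in S\cap\Omega$.*

*Proof.* Let $\Lambda$ be the union of these boundaries. Lemma 2 gives $\Lambda\subset S$, and Lemma 4 shows that $P$ is well defined on $\Lambda$.

Suppose that the $E_j$ are calibrated in $\Omega$ and that $x_j\in\partial E_j$ converge to $x\in\Omega$. By Lemma 3, every subsequence of $(E_j)$ has a further subsequence converging to a calibrated set. By (R), $x\in\Lambda$ and $P(x_j)\to P(x)$. So $\Lambda$ is closed in $\Omega$ and $P$ is continuous.

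Now fix $x\in S\cap\Omega$, and write $B_s$ for the geodesic ball of radius $s$ about $x$. It remains to show that $\Lambda$ meets $B_{2r}$ whenever $B_{2r}\Subset\Omega$ and $2r$ is less than the injectivity radius.

*Step 1: for each $\varepsilon\in(0,\frac12)$ there is a set $E\subset\Omega$ with*
$$\delta_E(\Omega)<\varepsilon\,\mu_E(B_r).\tag{4}$$

Let $w=1-\varepsilon1_{B_r}$. Since $x\in S$, no $Y\in\mathcal C$ satisfies $|Y|\le w$. By Lemma 1, some $\omega$ has $\int_Mw|\omega|<\rho(\omega)=\int_M\omega(X)$. That is,
$$\int_M\big(|\omega|-\omega(X)\big)<\varepsilon\int_{B_r}|\omega|,$$
and the integrand on the left is nonnegative.

Write $\omega=du$ on $\Omega$, and put $E_t=\{u>t\}$. For $\varphi\in C_c^\infty(\Omega)$, integrate (3) in $t$, using the coarea formula, Fubini's theorem and $\operatorname{div}X=0$:
$$\int_{\mathbb R}\int\varphi\,d\delta_{E_t}\,dt=\int\varphi\,|du|+\int u\,X\cdot\nabla\varphi=\int\varphi\,\big(|\omega|-\omega(X)\big).$$
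Letting $0\le\varphi\uparrow1_\Omega$, we get
$$\int_{\mathbb R}\delta_{E_t}(\Omega)\,dt<\varepsilon\int_{B_r}|du|=\varepsilon\int_{\mathbb R}\mu_{E_t}(B_r)\,dt.$$
So some $E_t$ satisfies (4).

*Step 2: these sets do not degenerate as $\varepsilon\to0$.*

This is De Giorgi's density argument. Let $E$ satisfy (4). For $r\le s\le2r$, consider the Lipschitz functions
$$m_1(s)=\mathrm{vol}(B_s\cap E),\qquad m_2(s)=\mathrm{vol}(B_s\setminus E),\qquad m=\min(m_1,m_2).$$
By (4), $\mu_E(B_r)>0$, so $m>0$.

Test the measure $\operatorname{div}(1_EX)=-\operatorname{div}(1_{\Omega\setminus E}X)$ against the radial cutoff that falls linearly from $1$ on $B_{s-\tau}$ to $0$ outside $B_s$, and let $\tau\downarrow0$. Since $|X|\le1$, this gives
$$\operatorname{div}(1_EX)(B_s)\le\min\big(m_1'(s),m_2'(s)\big)\le m'(s)\qquad\text{for a.e. }s.$$
Also $\delta_E(B_s)\le\frac12\mu_E(B_s)$, by (4). Together with the relative isoperimetric inequality in $B_s$, these bounds give
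$$c\,m(s)^{1-1/d}\le\mu_E(B_s)\le2m'(s)\qquad\text{for a.e. }s\in(r,2r),$$
where $c>0$ is independent of $s$ and $\varepsilon$. Integrating, $m(2r)\ge\big(\frac{cr}{2d}\big)^d$.

Finally, let $\varepsilon\to0$. By Lemma 3, a subsequence of the sets from Step 1 converges to a set $E_*$ calibrated in $\Omega$. By Step 2, both $E_*$ and its complement have positive volume in the connected set $B_{2r}$. Hence $\partial E_*$ meets $B_{2r}$. ∎

## 5. Proof of the theorem

**Graphs.** Fix $x\in S$ and a coordinate ball $\Omega\ni x$. Choose coordinates $(y,z)$ centred at $x$ in which $P(x)$ is horizontal. Since $P$ is continuous, after dilating the coordinates we may assume that $P$ has slope at most $1/(4d)$ on $S\cap Q$, where
$$Q=D\times(-4,4)\Subset\Omega,\qquad D=(-2,2)^{d-1}.$$
As $\operatorname{diam}D<4d$, a function on $D$ with slope at most $1/(4d)$ has oscillation less than $1$.

Call the graph of a smooth function $D\to(-4,4)$ a *sheet* if it lies in the boundary of a set calibrated in $\Omega$. Sheets lie in $S$ and are tangent to $P$. Two sheets that meet are equal: their coincidence set is closed in $D$, and it is open by Lemma 4.

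Every point $q=(y_0,z_0)\in S\cap Q$ with $|z_0|\le3$ lies on a sheet. Indeed, Proposition 5 gives a calibrated $E$ with $q\in\partial E$, and the projection $\partial E\cap Q\to D$ is a local diffeomorphism. Lift the segments of $D$ issuing from $y_0$ to paths in $\partial E$ starting at $q$. By the slope bound, each lift stays in a compact subset of $Q$. Since $\partial E$ is closed in $\Omega$, the lift exists along the whole segment. It solves an ordinary differential equation depending smoothly on the segment, so the endpoints of the lifts form a sheet.

**Flow boxes.** Let $K=\{k\in[-3,3]:(0,k)\in S\}$, a compact set containing $0$. For $k\in K$, let $f_k$ be the function whose graph is the sheet through $(0,k)$. Distinct sheets are disjoint, hence ordered. So (H) gives
$$C^{-1}(t-s)\le f_t-f_s\le C(t-s)\quad\text{on }J\tag{5}$$
for all $s<t$ in $K$.

Extend the family $f_t$ to all $t\in\mathbb R$ as follows. Across each bounded component of $\mathbb R\setminus K$, interpolate linearly in $t$. On an unbounded component with endpoint $k$, put $f_t=f_k+t-k$. Then (5) holds on the closure of each component. It follows for all $s<t$ by splitting $[s,t]$ at its first and last points in $K$, if there are any.

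We also have $f_t(0)=t$ and $|\nabla f_t|\le1/(4d)$ for all $t$. Hence $|f_t-t|<1$, and by (5) the map
$$\Psi(t,y)=(y,f_t(y))$$
is a bi-Lipschitz homeomorphism $\mathbb R\times J\to J\times\mathbb R$. It sends $I\times J$ onto a neighbourhood of $x$ contained in $J\times(-2,2)$.

A point of $S$ in this neighbourhood lies on a sheet. That sheet crosses the axis $y=0$ at a height in $(-3,3)$, so it is the graph of some $f_k$ with $k\in K$. Since $\Psi$ is injective,
$$S\cap\Psi(I\times J)=\Psi\big((K\cap I)\times J\big).$$
Thus $\Psi|_{I\times J}$ is a flow box at $x$.

The plaques of these flow boxes are open pieces of calibrated boundaries. By Lemma 4, any two meet in a relatively open subset of each. We obtain a lamination $\lambda_\rho$ whose support is the nonempty closed set $S$, as in statement 1. Its leaves are smooth and minimal by (R). By Lemma 2, every calibration in $\rho$ calibrates them.

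**Maximality.** Let $N$ be a connected hypersurface calibrated by $X$. Each $q\in N$ has a neighbourhood in $N$ that bounds a calibrated set in some small open set. By Lemma 2, $q\in S$. By Lemma 4, this piece of $N$ agrees near $q$ with a plaque of $\lambda_\rho$. Since $N$ is connected, it is an open subset of one leaf. This proves statement 2.

If $N$ is complete, it is the whole leaf. So the leaves of $\lambda_\rho$ are exactly the complete connected hypersurfaces calibrated by every calibration in $\rho$. In particular, if every calibration in $\rho$ calibrates every leaf of a lamination $\kappa$, then every leaf of $\kappa$ is a leaf of $\lambda_\rho$. Hence $\lambda_\rho$ is the largest such lamination, and it is therefore unique. ∎
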